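# Asymmetric blow-up for Toda systems without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Aprile, Pistoia and Ruiz constructed solutions of the $SU(3)$ Toda system with local masses $(4\pi,8\pi)$ and a residual mass, in planar domains with a rotational symmetry of order $k\ge3$. We replace the symmetry by two explicit equations at the blow-up point. These equations are necessary, and they are sufficient under a nondegeneracy condition. Near the disc, asymmetric blow-up occurs exactly on a codimension-two manifold of domains. This manifold contains domains with no symmetry and excludes non-circular ellipses. The main tool is an existence and local uniqueness theorem for $SU(n+1)$, valid in any domain and for any number and type of blow-up points. In symmetric domains we realize every type of blow-up, in every rank, with residual masses and without any nondegeneracy assumption.

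## 1. Introduction and results

Let $\Omega\subset\mathbb C$ be a smooth bounded domain with Green function $G(x,\xi)=-\frac1{2\pi}\log|x-\xi|+H(x,\xi)$. We write $\partial$ for the complex derivative in $x$, so $\Delta=4\partial\bar\partial$. Put $N=n+1$. The $SU(N)$ Toda system is
$$-\Delta v_j=\lambda_je^{u_j},\qquad u_j=(Av)_j:=2v_j-v_{j-1}-v_{j+1}\qquad(1\le j\le n),\tag{1}$$
where $v_0=v_N=0$. A *solution in $\Omega$* is a smooth solution with all $\lambda_j>0$ and $v=0$ on $\partial\Omega$. Its masses are
$$\rho_j(v):=-\int_{\partial\Omega}\partial_{\mathbf n}v_j=\int_\Omega\lambda_je^{u_j}.$$
The *local masses* at $p$ of a sequence of solutions are $\lim_{r\to0}\lim_{\nu}\int_{B(p,r)}\lambda^\nu_je^{u_j^\nu}$.

Let $n=2$ and $\rho>4\pi$. A sequence of solutions *blows up asymmetrically at $\xi\in\Omega$, at level $\rho$*, if it is locally uniformly bounded in $\overline\Omega\setminus\{\xi\}$, its masses tend to $(\rho,8\pi)$, and its local masses at $\xi$ are $(4\pi,8\pi)$. The residual mass is governed by
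$$-\Delta z=2(\rho-4\pi)\frac{e^z}{\int_\Omega e^z}\ \text{ in }\Omega,\qquad z=0\ \text{ on }\partial\Omega.\tag{2}$$
For $\rho<8\pi$, problem (2) has a unique solution, which is nondegenerate [S, BL].

### 1.1 Previous results

Call $\Omega$ *$k$-symmetric* if $0\in\Omega$ and $e^{2\pi i/k}\Omega=\Omega$.

- D'Aprile, Pistoia and Ruiz [DPR] obtained asymmetric blow-up at $0$ when $\Omega$ is $k$-symmetric, $k\ge3$, and (2) has an invariant solution that is nondegenerate among invariant functions. This covers $4\pi<\rho<8\pi$.
- Other constructions under symmetry are in [AW, MPW, BP]. Hu and Zhu [HZ] treat higher rank on $k$-symmetric surfaces. For $SU(n+1)$ they assume $k>n$ and obtain the local masses $4\pi(1,2,\dots,n)$, with no residual mass.
- Nie gave explicit radial families realizing the local masses attached to each Weyl group element [N1]. Using holomorphic invariants, he proved that no others occur [N2].
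- Lee, Li, Wei, Yang and Zhang [L1, L2] computed the Leray–Schauder degree of the weighted $SU(3)$ system on closed surfaces. They treat asymmetric points with residual mass and without symmetry. In [L1] the weights are chosen so that a strict inequality $\kappa_m>4e^{-\phi}|\mathcal T|$ holds at these points (in their notation). Here $\kappa_m$ comes from the inhomogeneous term of the local equation. For (1) that term is identically zero, so the inequality cannot hold.

I know of no earlier example of asymmetric blow-up for (1) in a domain without symmetry.

### 1.2 Arbitrary domains and rank

Set $\phi_j=v_{j-1}-v_j$ for $1\le j\le N$, and
$$L_v=(\partial-\partial\phi_N)\cdots(\partial-\partial\phi_1).$$

**Definition.** A pair $(\lambda,v)$ with $\lambda\in[0,\infty)^n$ is *balanced* in an open set if $v$ solves (1) off a discrete set $S$ and the coefficients of $L_v$ are bounded near each point of $S$. For a balanced pair *in $\Omega$* we also require that $S\subset\Omega$ is finite, $v\in C^\infty(\overline\Omega\setminus S)$, and $v=0$ on $\partial\Omega$.

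Let $J=\{j:\lambda_j>0\}$. A *Jacobi field* of such a pair is a solution $(\dot\lambda,\dot v)$ of the linearization of (1), smooth on $\overline\Omega\setminus S$, such that:

- $\dot v=0$ on $\partial\Omega$;
- $\dot\lambda_j=0$ for $j\notin J$, and $\rho_j(\dot v)=0$ for $j\in J$;
- the coefficients of $\dot L=\frac{d}{ds}\big|_{0}L_{v+s\dot v}$ are bounded near $S$.

The pair is *nondegenerate* if its only Jacobi field is zero.

For a permutation $\kappa=(\kappa_1,\dots,\kappa_N)$ of $(0,\dots,n)$, put
$$m_j=\sum_{i\le j}(\kappa_i-i+1),\qquad\text{so that}\qquad(Am)_j=1-(\kappa_{j+1}-\kappa_j).$$
By Lemma 7 below, each $p\in S$ has a *type* $\kappa$ for which $v_j+2m_j\log|x-p|$ is smooth at $p$. We write $m_j=m_j(p)$.

**Theorem 1.** *Let $\Omega$ and $n$ be arbitrary.*

*(a) Let $(\lambda^\nu,v^\nu)$ be solutions in $\Omega$. Suppose $\lambda^\nu\to\lambda^*$ and $v^\nu\to v^*$ locally uniformly in $\overline\Omega\setminus S$, with $S\subset\Omega$ finite. Then $(\lambda^*,v^*)$ is balanced, and*
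$$\lambda_j^\nu e^{u_j^\nu}\rightharpoonup\lambda_j^*e^{u_j^*}+4\pi\sum_{p\in S}m_j(p)\delta_p.$$

*(b) Conversely, let $(\lambda^*,v^*)$ be a nondegenerate balanced pair in $\Omega$. For every small $\varepsilon=(\lambda_j)_{j\notin J}$ with positive entries there is a solution in $\Omega$ with $\rho_j=\rho_j(v^*)$ for $j\in J$. The map $\varepsilon\mapsto(\lambda,e^{-v})\in\mathbb R^n\times C^1(\overline\Omega)^n$ extends real-analytically to a neighbourhood of $0$, with value $(\lambda^*,e^{-v^*})$ at $0$. Every sequence as in (a) with this limit and these prescribed masses eventually belongs to the family.*

No relation between the small parameters is required. The quantization in (a) is known [N2]. The new part is (b).

### 1.3 Asymmetric blow-up for $SU(3)$

Given $\xi\in\Omega$ and a solution $z$ of (2), put
$$\Gamma=4\pi G(\cdot,\xi),\qquad v^*=\big(\Gamma+\tfrac z2,\ 2\Gamma\big),\qquad\lambda^*=\Big(\frac{\rho-4\pi}{\int_\Omega e^z},\ 0\Big).\tag{3}$$

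**Theorem 2.** *Let $n=2$, $\rho>4\pi$, and let $\Omega$ be arbitrary. The pair (3) is balanced if and only if*
$$\partial H(\xi,\xi)=0,\qquad\partial^2z(\xi)-\tfrac12\big(\partial z(\xi)\big)^2=24\pi\,\partial^2H(\xi,\xi),\tag{4}$$
*where $\partial$ acts on the first variable of $H$.*

*(a) If there is asymmetric blow-up at $\xi$ at level $\rho$, then (4) holds for some solution $z$ of (2).*

*(b) If (4) holds and the pair (3) is nondegenerate, there is a locally unique family of solutions with $\rho_1=\rho$ and $\lambda_2=\varepsilon\downarrow0$ that blows up asymmetrically at $\xi$. For some $d_1,d_2>0$, in $H^1\cap L^\infty$,*
$$\begin{aligned}v_1&=-\log(d_1\varepsilon+|x-\xi|^2)+4\pi H(x,\xi)+\tfrac12z+O(\varepsilon^{1/2}),\\ v_2&=-\log(d_2\varepsilon+|x-\xi|^4)+8\pi H(x,\xi)+O(\varepsilon^{1/4}).\end{aligned}\tag{5}$$

The equations (4) are the flat analogues of the centre equation of [L1] and of the vanishing of its quantity $\mathcal T$. If $\Omega$ and $z$ are $k$-symmetric with $k\ge3$, every term of (4) vanishes at $0$.

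The next theorem has no nondegeneracy hypothesis. Let $\Omega_h=\{re^{i\theta}:0\le r<1+h(\theta)\}$, and let $\hat h(q)$ denote the Fourier coefficients of $h$.

**Theorem 3.** *Fix $\rho\in(4\pi,8\pi)$. There are a neighbourhood $\mathcal V$ of $0$ in $C^{10}(S^1)$ and a $C^1$ submanifold $\mathcal M\subset\mathcal V$ of codimension two, tangent at $0$ to $\{\hat h(2)=0\}$, with the following properties. For each smooth $h\in\mathcal V$ there is a family of solutions in $\Omega_h$ with $\rho_1=\rho$ and $\rho_2\to8\pi$.*

*(a) If $h\in\mathcal M$, the family blows up asymmetrically. There are smooth $h\in\mathcal M$ such that no nontrivial isometry of the plane preserves $\Omega_h$.*

*(b) If $h\notin\mathcal M$, the family blows up at two points, each with local masses $(0,4\pi)$. Moreover, no sequence of solutions in $\Omega_h$ blows up asymmetrically at level $\rho$. Up to similarity, this case includes all ellipses of small nonzero eccentricity.*

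Thus symmetry is not necessary, it cannot simply be deleted from the theorem of [DPR], and that theorem is false for $k=2$.

### 1.4 Symmetric domains

Let $\Omega$ be $k$-symmetric and put $\Gamma=4\pi G(\cdot,0)$. Let $\kappa\ne(0,\dots,n)$ satisfy
$$k\nmid\kappa_i-\kappa_l\quad\text{whenever }i<l\text{ and }\kappa_i>\kappa_l.\tag{6}$$
This holds for every $\kappa$ if $k>n$. Choose $J\subset\{j:\kappa_j<\kappa_{j+1}\}$, possibly empty, and residual masses $\beta_j>0$ for $j\in J$.

Let $Z$ be the space of invariant $w\in\prod_{j=1}^n(H^{N+2-j}\cap H_0^1)(\Omega)$. Put $\mathcal E_j(w)=e^{(A(m\Gamma+w))_j}$. For $j\in J$ the factor $e^{(Am)_j\Gamma}$ is smooth and at most $1$. Define a compact map $\Theta:Z\to Z$ by
$$\Theta_j(w)=\beta_j(-\Delta)^{-1}\frac{\mathcal E_j(w)}{\int_\Omega\mathcal E_j(w)}\quad(j\in J),\qquad\Theta_j(w)=0\quad(j\notin J).$$

**Theorem 4.** *Suppose $\deg(I-\Theta,O,0)\ne0$ for some bounded open $O\subset Z$. Then for every small $\varepsilon=(\lambda_j)_{j\notin J}$ with positive entries there is a solution in $\Omega$ with $\rho_j=4\pi m_j+\beta_j$ for $j\in J$. As $\varepsilon\to0$, these solutions blow up only at $0$, with local masses $4\pi m$.*

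*The degree hypothesis always holds if $\beta_j<4\pi$ for all $j\in J$.*

The setting of [DPR] is the single case $\kappa=(1,2,0)$, $J=\{1\}$, in which (6) says $k\ge3$. Their nondegeneracy assumption implies the degree hypothesis, and under it our proof also gives (5). Even in this case Theorem 4 yields more.

**Corollary 5.** *Let $\Omega$ be $k$-symmetric, $k\ge3$, with $\gamma\ge1$ holes. Let $p$ be an odd prime dividing $k$, or let $p=2$ if $4\mid k$. If $p\nmid\binom{l+\gamma-1}{l}$, there is asymmetric blow-up at every level $\rho\in(4\pi(l+1),4\pi(l+2))$. This applies to infinitely many $l$.*

**Method.** We use the classical description of Toda solutions by holomorphic curves (see [JW, LWY]). Holomorphic data were used to construct scalar blow-up solutions by Weston [W], and the balance condition is akin to the Wronskian form of the Bethe equations [MV]. With a suitable normalization, $e^{-v_j}$ is polynomial in $\lambda$, and blow-up becomes a regular perturbation problem. The key step is Proposition 8: the Dirichlet problem on a disc is nondegenerate at the model singularity of every type.

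## 2. Holomorphic representation

Let $g=(g_1,\dots,g_N)$ be a row of holomorphic functions. For $I=\{i_1<\dots<i_j\}$, let $W_I$ be the Wronskian of $g_{i_1},\dots,g_{i_j}$. Write $[j]=\{1,\dots,j\}$ and $W=W_{[N]}$. For $\lambda\in\mathbb R^n$ set $\mu=\lambda/4$ and
$$\tau_j[\lambda,g]=\sum_{|I|=j}\mu^I|W_I|^2,\qquad\mu^I=\prod_{l=1}^j\ \prod_{l\le a<i_l}\mu_a.$$
In particular $\tau_j[0,g]=|W_{[j]}|^2$ and $\tau_N=|W|^2$.

For $\lambda\ge0$, split $[N]$ into *blocks* by cutting between $j$ and $j+1$ whenever $\lambda_j=0$. If $i$ lies in a block with first element $b$, put $t_i=\mu_b\cdots\mu_{i-1}>0$. If $|I|=j$ and $j$ lies in the block $B$ with first element $b$, then
$$\mu^I\ne0\iff I=[b-1]\cup I'\text{ with }I'\subset B,\qquad\text{and then}\quad\mu^I=\frac{\prod_{i\in I'}t_i}{t_b\cdots t_j}.\tag{7}$$

**Lemma 6.** *Let $U$ be a disc.*

*(a) If $|W|\equiv1$ in $U$, then $v=-\log\tau[\lambda,g]$ solves (1) and $L_vg=0$ wherever all $\tau_j>0$. If $\lambda\ge0$, the pair $(\lambda,v)$ is balanced. If all $\lambda_j>0$, then $v$ is smooth.*

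*(b) Every balanced pair in $U$ has this form. One may take for $g$ the solution of $L_vg=0$ whose Cauchy data at a given regular point $x_0$ are a fixed smooth function of a finite jet of $v$ at $x_0$.*

*Proof.* Consider the linear system
$$\partial\psi_j=(\partial\phi_j)\psi_j+\psi_{j+1},\qquad\bar\partial\psi_j=-\mu_{j-1}e^{\phi_j-\phi_{j-1}}\psi_{j-1}\qquad(1\le j\le N),\tag{8}$$
where terms with indices out of range are zero. Since $\phi_{j+1}-\phi_j=u_j$, its compatibility conditions are $\partial\bar\partial\phi_j=\mu_je^{u_j}-\mu_{j-1}e^{u_{j-1}}$. These are equivalent to (1).

(a) First let all $\lambda_j>0$. Orthogonalize $g,g',\dots,g^{(n)}$, without normalizing, for the product $\sum t_ia_i\bar b_i$. Call the resulting rows $\psi_1,\dots,\psi_N$. By Cauchy–Binet, the $j$th Gram determinant is $t_1\cdots t_j\tau_j$. Hence $\tau_j>0$ and $|\psi_j|^2=t_je^{\phi_j}$.

We have $\bar\partial\psi_j\in\operatorname{span}(\psi_1,\dots,\psi_{j-1})$ and $\partial\psi_j-\psi_{j+1}\in\operatorname{span}(\psi_1,\dots,\psi_j)$. Differentiating the products $\langle\psi_j,\psi_l\rangle$ therefore gives (8). This proves (1) and $L_vg=0$. After clearing denominators, both identities are polynomial in $\lambda$, so they hold for all real $\lambda$.

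If $\lambda\ge0$, then $\tau_j\ge|W_{[j]}|^2$ has isolated zeros. Cramer's rule applied to $L_vg=0$ shows that the coefficients of $L_v$ are holomorphic in $U$.

(b) Near $x_0$, let $\Psi$ be the matrix whose columns solve (8), with $\Psi(x_0)=\operatorname{diag}(e^{\phi_j(x_0)/2})$. The system is trace free, so $\det\Psi=1$. The first row $g$ of $\Psi$ is holomorphic and satisfies $L_vg=0$. Row $j$ equals $g^{(j-1)}$ plus a combination of lower derivatives. Hence $W_I$ is the minor of $\Psi$ with rows $[j]$ and columns $I$, and $W=1$.

If $\mu_j=0$, the equations for $\psi_{j+1},\dots,\psi_N$ form a closed system. So $\Psi$ is block upper triangular, and each diagonal block $\Psi_B$ solves (8) with indices restricted to $B$. For two solutions of the restricted system, direct differentiation shows that $\sum_{j\in B}\psi_j\overline{\tilde\psi_j}\,e^{-\phi_j}/t_j$ is constant. Evaluating at $x_0$ and inverting gives
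$$\Psi_B\operatorname{diag}(t_i)\Psi_B^*=\operatorname{diag}(t_ie^{\phi_i}).$$
Taking leading principal minors, and using Cauchy–Binet and (7), we get $\tau_j[\lambda,g]=e^{\phi_1+\dots+\phi_j}=e^{-v_j}$ near $x_0$.

This argument works at every regular point. So off $S$, the function $v$ is real-analytic and $L_v$ has holomorphic coefficients. Being bounded, the coefficients extend holomorphically to $U$, and therefore so does $g$. The identity $e^{-v}=\tau[\lambda,g]$ extends to $U\setminus S$ by analyticity. ∎

**Changing the representation.** Let $Y$ be upper triangular with imaginary diagonal. Let $X_\lambda(Y)$ agree with $Y$ on and above the diagonal, and have $(i,l)$ entry $-\mu_l\cdots\mu_{i-1}\overline{Y_{li}}$ for $l<i$. Then
$$\tau[\lambda,ge^{X_\lambda(Y)}]=\tau[\lambda,g].\tag{9}$$
Indeed, for positive $\lambda$ the matrix $e^{X_\lambda(Y)}$ preserves the product $\sum t_ia_i\bar b_i$, and the general case follows by analyticity. For $\lambda\ge0$, these exponentials generate the connected group of all block upper triangular matrices whose diagonal blocks are unitary for the weights $t_i$.

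**Lemma 7.** *Let $(\lambda,v)$ be balanced near $p$. By changes (9) one can arrange that $g_i$ vanishes at $p$ to order exactly $\kappa_i$, where $\kappa$ is a permutation of $(0,\dots,n)$ and $\kappa_j<\kappa_{j+1}$ whenever $\lambda_j>0$. Moreover, $v_j+2m_j\log|x-p|$ is smooth at $p$.*

*Proof.* Since $W(p)\ne0$, the nonzero elements of $\operatorname{span}(g_i)$ have orders $0,\dots,n$ at $p$. Treat the blocks in increasing order. By subtracting functions from earlier blocks, remove from each $g_i$ in the current block the Taylor terms whose orders have already been used. Then make a unitary change within the block so that the orders strictly increase.

Now $W_I$ has order exactly $\sum_{i\in I}\kappa_i-\binom j2$. By (7), every $I\ne[j]$ with $\mu^I\ne0$ gives an order greater than $m_j$. Thus $\tau_j/|x-p|^{2m_j}$ is smooth and positive at $p$. ∎

## 3. The local Dirichlet problem

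Let $D$ be the unit disc and fix $\kappa$. Put $g_i^0=c_ix^{\kappa_i}$, with real $c_i$ chosen so that $W_{[j]}(g^0)=x^{m_j}$ for $1\le j\le N$. Then $v^0:=-\log\tau[0,g^0]=-2m\log|x|$.

Set $s_j=N+\frac32-j$. Let $\mathcal H$ be the space of holomorphic rows in $D$ with boundary values in $H^{s_1}(S^1)$.

**Proposition 8.** *There are a ball $\mathcal U$ about $0$ in $\mathbb R^n\times\prod_{j=1}^nH^{s_j}(S^1;\mathbb R)$ and a real-analytic map $g:\mathcal U\to\mathcal H$, with bounded derivative and $g(0,0)=g^0$, such that the following hold.*

*(i) $|W(g)|\equiv1$. The function $P(\lambda,\varphi):=-\log\tau[\lambda,g(\lambda,\varphi)]$ equals $\varphi$ on $S^1$, and $|P-v^0|\le1$ for $\frac12\le|x|\le1$.*

*(ii) There is $\delta>0$ with the following property. If $(\lambda,v)$ is balanced in $\{|x|<3\}$, $|\lambda|<\delta$, and $|v-v^0|<\delta$ for $\frac12<|x|<3$, then $v=P(\lambda,v|_{S^1})$ in $D$.*

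*Proof.* Call $(i,q)\in[N]\times\mathbb Z$ *allowed* if $\kappa_i+q\ge0$ and $\kappa_i+q\notin\{\kappa_1,\dots,\kappa_{i-1}\}$. Let $\Sigma\subset\mathcal H$ consist of the rows
$$g_i=g_i^0\Big(1+\sum_{q:\ (i,q)\text{ allowed}}a_{i,q}x^q\Big),\qquad a_{i,0}\in\mathbb R.$$
The function $\tau_j$ involves $j-1$ derivatives of $g$, and each $H^{s_j}(S^1)$ is an algebra. Hence
$$F(\lambda,g)=\big(-\log\tau_j[\lambda,g]\big|_{S^1}\big)_{j=1}^N$$
is an analytic map from a neighbourhood of $(0,g^0)$ in $\mathbb R^n\times\Sigma$ to $\prod_{j=1}^NH^{s_j}(S^1;\mathbb R)$. We have $F(0,g^0)=0$, and we claim that $D_gF(0,g^0)$ is an isomorphism.

*Step 1: Fourier decomposition.* Put
$$\omega_j(s)=\prod_{l\le j}(s-\kappa_l),\qquad\ell_{ji}(s)=\prod_{l\le j,\ l\ne i}\frac{s-\kappa_l}{\kappa_i-\kappa_l}\quad(i\le j),$$
and $\ell_{ji}=0$ for $i>j$. The Wronskian of monomials is a monomial times a Vandermonde determinant. So the first variation of $W_{[j]}$ is
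$$x^{m_j}\sum_q\eta_{j,q}x^q,\qquad\eta_{j,q}=\sum_i\ell_{ji}(\kappa_i+q)\,a_{i,q}.\tag{10}$$
The $q$th Fourier coefficient of the variation of $F_j$ is $-(\eta_{j,q}+\overline{\eta_{j,-q}})$.

For $q=0$ this is $-2\sum_{i\le j}a_{i,0}$, which defines an isomorphism of $\mathbb R^N$.

Let $q\ge1$. The pair $(l,-q)$ is allowed exactly when $\kappa_l-q=\kappa_i$ for some $i>l$. The pair $(i,q)$ is forbidden exactly when $\kappa_i+q=\kappa_l$ for some $l<i$. So the modes $\pm q$ together contain exactly $N$ complex unknowns, for $N$ complex equations. It suffices to prove injectivity.

*Step 2: an orthogonality relation.* With $\eta_{0,\pm q}=0$, we claim that
$$\sum_{j=1}^N(\eta_{j,q}-\eta_{j-1,q})(\eta_{j,-q}-\eta_{j-1,-q})=0.\tag{11}$$
For $j\ge i$ we have $\ell_{ji}(s)-\ell_{j-1,i}(s)=\omega_{j-1}(s)/\omega_j'(\kappa_i)$. So the coefficient of $a_{i,q}a_{l,-q}$ in (11) is $\sum_{j\ge j_0}C_j$, where $j_0=\max(i,l)$ and
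$$C_j=\frac{\omega_{j-1}(\kappa_i+q)\,\omega_{j-1}(\kappa_l-q)}{\omega_j'(\kappa_i)\,\omega_j'(\kappa_l)}.$$
For $j\ge j_0$, define $R_j$ by the same formula with $\omega_j$ in place of $\omega_{j-1}$, and put $R_{j_0-1}=0$. Then
$$R_j=(\kappa_i+q-\kappa_j)(\kappa_l-q-\kappa_j)C_j,\qquad R_{j-1}=(\kappa_i-\kappa_j)(\kappa_l-\kappa_j)C_j.$$
Subtracting and summing gives
$$q(\kappa_l-\kappa_i-q)\sum_{j\ge j_0}C_j=R_N.$$
Here $R_N=0$, because $\kappa_l-q\in\{0,\dots,n\}$ is a root of $\omega_N$. Also $\kappa_l\ne\kappa_i+q$: otherwise $(i,q)$ being allowed would force $l>i$, while $(l,-q)$ being allowed would force $i>l$. This proves (11).

*Step 3: invertibility.* Suppose $\eta_{j,q}=-\overline{\eta_{j,-q}}$ for all $j$. Then (11) gives $\eta_{j,\pm q}=0$ for all $j$. So the corresponding variation $\dot g$ leaves every $W_{[j]}$ stationary. If $\dot g_1=\dots=\dot g_{j-1}=0$, it follows that $\dot g_j\in\operatorname{span}(g_1^0,\dots,g_{j-1}^0)$, and hence $\dot g_j=0$ by the definition of $\Sigma$. Thus each Fourier block is invertible.

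For $q>n$ there are no negative modes. As $q\to\infty$, the matrix $\big(q^{1-j}\ell_{ji}(\kappa_i+q)\big)$ tends to an invertible triangular matrix. Since $s_j=s_1+1-j$, the inverse of $D_gF(0,g^0)$ is bounded.

The analytic implicit function theorem now solves $F(\lambda,g)=(\varphi,0)$ uniquely near $g^0$ in $\Sigma$. The function $W(g)$ is close to $1$ on $\overline D$ and has modulus one on $S^1$, so it is constant. Shrinking $\mathcal U$ gives (i).

*Step 4: proof of (ii).* Take balanced pairs $(\lambda^\nu,v^\nu)$ satisfying the hypotheses with $\delta\to0$. By elliptic estimates, $v^\nu\to v^0$ in $C^\infty_{\rm loc}$ of the annulus. By the maximum principle, the holomorphic coefficients of $L_{v^\nu}$ converge locally uniformly in $\{|x|<3\}$. Lemma 6(b) with $x_0=1$ therefore gives representations $g^\nu\to g^\infty$ in $\mathcal H$.

We have $|W_{[j]}(g^\infty)|=|W_{[j]}(g^0)|$ for all $j$. By induction on $j$, $g^0=g^\infty M$ with $M$ upper triangular and $|M_{ii}|=1$. Write $M=e^{Y_1}e^{Y_2}$, with $Y_1$ imaginary diagonal and $Y_2$ strictly upper triangular. Replacing $g^\nu$ by $g^\nu e^{X_{\lambda^\nu}(Y_1)}e^{X_{\lambda^\nu}(Y_2)}$, we may assume $g^\nu\to g^0$.

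The space $\{g^0Y\}$ is a complement of $\Sigma$ in $\mathcal H$. So the implicit function theorem gives $Y^\nu\to0$ with $g^\nu e^{X_{\lambda^\nu}(Y^\nu)}\in\Sigma$. By (9) and the uniqueness in Step 3, $v^\nu=P(\lambda^\nu,v^\nu|_{S^1})$ for large $\nu$. ∎

We also need an elementary uniqueness statement.

**Lemma 9.** *Let $U$ be an open subset of a disc of radius $r$. Suppose $\zeta\in C^2(U)\cap C(\overline U)$ vanishes on $\partial U$ and $|\Delta\zeta_j|\le\frac1{2r^2}|(A\zeta)_j|$ for all $j$. Then $\zeta=0$.*

*Proof.* The maximum principle gives $\|\zeta\|_\infty\le\frac{r^2}4\|\Delta\zeta\|_\infty\le\frac12\|\zeta\|_\infty$. ∎

The lemma applies to the difference of two solutions of (1) with $|\lambda_j|e^{u_j}\le1/(2r^2)$. It applies in the same way to the linearized system.

## 4. Proof of Theorem 1

**(a)** The convergence is smooth away from $S$. The coefficients of $L_{v^\nu}$ are holomorphic in $\Omega$ by Lemma 6, and they converge on small circles around $S$. They are therefore uniformly bounded inside these circles, so the limit is balanced. By Lemma 7,
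$$\int_{B(p,r)}\lambda_j^\nu e^{u_j^\nu}\longrightarrow-\int_{\partial B(p,r)}\partial_{\mathbf n}v_j^*=4\pi m_j(p)+O(r^2).$$

**(b)** *Inner solutions.* Near $p\in S$ write $v^*=-2m\log|x-p|+R$ with $R$ smooth. System (1) is invariant under the change
$$\hat v(y)=v(p+ry)+2m\log r-R(p),\qquad\hat\lambda_j=r^{2(\kappa_{j+1}-\kappa_j)}e^{(AR(p))_j}\lambda_j.\tag{12}$$
As $r\to0$, $\hat v^*-v^0\to0$ smoothly on $\{|y|\le3\}$. Also $\hat\lambda^*\to0$, because $\lambda_j^*>0$ implies $\kappa_{j+1}>\kappa_j$.

Fix $r$ small and put $B_p=B(p,r)$. Undoing (12) in Proposition 8 gives a solution operator $P_p(\lambda,\varphi)$ on $B_p$. It is defined near $(\lambda^*,v^*|_{\partial B_p})$, and by (ii) it takes the value $v^*$ there. For $r$ small, both $v^*$ and all values of $P_p$ satisfy $|\lambda_j|e^{u_j}\le1/(4r^2)$ on the annulus $\mathcal A_p=\{r/2<|x-p|<r\}$.

*A fixed point equation.* Let
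$$\Omega'=\Omega\setminus\bigcup_p\overline{B(p,r/2)},\qquad X=\prod_{j=1}^nH^{N+2-j}(\Omega').$$
The trace of $v_j$ on $\partial B_p$ lies in $H^{s_j}$. For $(\lambda,v)$ near $(\lambda^*,v^*)$ in $\mathbb R^n\times X$, let $K(\lambda,v)=w$ solve
$$-\Delta w_j=\lambda_je^{(Av)_j}\text{ in }\Omega',\qquad w=0\text{ on }\partial\Omega,\qquad w=P_p(\lambda,v|_{\partial B_p})\text{ on }\partial B(p,r/2).$$
The right-hand side of the $j$th equation lies in $H^{N+1-j}$, and the boundary data are smooth. So $K$ is analytic with values in $\prod_jH^{N+3-j}(\Omega')$, and its derivative is compact into $X$.

Suppose $v=K(\lambda,v)$. Then $v$ and $P_p(\lambda,v|_{\partial B_p})$ solve (1) on $\mathcal A_p$ and agree on $\partial\mathcal A_p$. By Lemma 9 they agree on $\mathcal A_p$. For $\lambda\ge0$ they therefore glue to a balanced pair in $\Omega$, which is smooth if all $\lambda_j>0$.

Conversely, consider a balanced pair with $\lambda$ close to $\lambda^*$ and $v$ uniformly close to $v^*$ outside $\bigcup_pB(p,r/4)$. It is close to $v^*$ in $X$ by elliptic estimates, and it is a fixed point by Proposition 8(ii).

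*Linearization.* Consider
$$\mathcal F(v,\lambda_J;\varepsilon)=\Big(v-K(\lambda,v),\ \big(\rho_j(v)-\rho_j(v^*)\big)_{j\in J}\Big).$$
Its derivative in $(v,\lambda_J)$ at $(v^*,\lambda_J^*;0)$ is the identity plus a compact operator on $X\times\mathbb R^J$. Let $(\dot v,\dot\lambda_J)$ lie in its kernel.

By Lemma 9, $\dot v$ agrees on $\mathcal A_p$ with the derivative of $P_p$ in the direction $(\dot\lambda,\dot v|_{\partial B_p})$. That derivative extends $\dot v$ to a solution of the linearized system in $B_p\setminus\{p\}$. By Cramer's rule, the coefficients of $L_{P_p}$ are polynomials in the derivatives of $g$, divided by $W(g)$. Their variations are thus bounded near $p$. So $(\dot\lambda,\dot v)$ is a Jacobi field, and it vanishes by hypothesis.

The analytic implicit function theorem gives existence and local uniqueness. Finally, $e^{-v}$ is analytic in $\varepsilon$ with values in $C^1(\overline\Omega)$. On $\Omega'$ this holds because $H^3\subset C^1$. On $\overline{B(p,3r/4)}$ it holds because $e^{-v_j}$ is a constant multiple of a rescaled $\tau_j[\hat\lambda,g]$. ∎

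## 5. Proof of Theorem 2

*The balance condition.* The pair (3) solves (1) off $\xi$. Put $y=x-\xi$. Near $\xi$ write $4\pi H(\cdot,\xi)=2\operatorname{Re}\sigma(y)$ with $\sigma$ holomorphic, and set $f=ye^{-\sigma}$, so that $e^{-\Gamma}=|f|^2$. The function $T=\partial^2z-\frac12(\partial z)^2$ is holomorphic by (2). Since $\phi=(-\Gamma-\frac z2,\,-\Gamma+\frac z2,\,2\Gamma)$,
$$L_{v^*}=f^{-2}\circ\partial\circ f^3\circ\big(\partial^2+\tfrac12T\big)\circ f^{-1}.$$
This operator has no $\partial^2$ term, so a fundamental system has constant Wronskian. Hence its coefficients extend holomorphically to $\xi$ if and only if all its holomorphic solutions do.

The solutions are $f\psi$, where $\psi''+\frac12T\psi=cf^{-3}$ for a constant $c$. So the pair is balanced if and only if
$$\psi''+\tfrac12T\psi=y^{-3}e^{3(\sigma-\sigma(0))}=\frac1{y^3}+\frac{3\sigma'(0)}{y^2}+\frac{3\sigma''(0)+9\sigma'(0)^2}{2y}+\cdots$$
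has a solution with at most a simple pole. Its polar part must be $1/(2y)$, and then the left side has polar part $y^{-3}+T(\xi)/(4y)$. A holomorphic remainder can always be solved for. The condition is therefore $\sigma'(0)=0$ and $T(\xi)=6\sigma''(0)$, which is (4).

**(a)** The local bounds and the mass bounds imply that $\lambda^\nu$ is bounded. So a subsequence converges as in Theorem 1(a), to a balanced pair with $m(\xi)=(1,2)$. Comparing total masses gives $\lambda_2^*=0$ and $\lambda_1^*\int e^{u_1^*}=\rho-4\pi$. By Lemma 7, $v_2^*=2\Gamma$, and $z=2(v_1^*-\Gamma)$ is a smooth solution of (2). Thus the limit has the form (3), and (4) follows.

**(b)** Theorem 1 gives everything except (5). Near $\xi$, up to the scaling (12),
$$e^{-v_1}=|g_1|^2+\mu_1|g_2|^2+\mu_1\mu_2|g_3|^2,\qquad e^{-v_2}=|W_{12}|^2+\mu_2|W_{13}|^2+\mu_1\mu_2|W_{23}|^2.$$
At $\varepsilon=0$, the functions $g_1,g_2,W_{12}$ vanish at $\xi$. Since $W\ne0$, neither $g_3$ nor the pair $(W_{13},W_{23})$ vanishes there. So $\partial_\varepsilon e^{-v_j}(\xi)>0$ at $\varepsilon=0$.

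Write $v_j^*=-2j\log|y|+R_j$. Analyticity in $C^1(\overline\Omega)$ gives
$$e^{R_j-v_j}=D_j+E_j,\qquad D_j=|y|^{2j}+d_j\varepsilon,\qquad|E_j|\le C(\varepsilon|y|+\varepsilon^2),\qquad|\nabla E_j|\le C\varepsilon,$$
with $d_j>0$. Hence $|E_j/D_j|\le C\varepsilon^{1/(2j)}$ and $|\nabla(E_j/D_j)|\le C\varepsilon/D_j$. The last function has $L^2$ norm $O(\varepsilon^{1/(2j)})$. This proves (5). ∎

## 6. Proof of Theorem 3

Put $t=\rho/(4\pi)-1\in(0,1)$. In the disc, (2) has the solution $z_0=-2\log(1-t+t|x|^2)$, and (4) holds at $\xi=0$. The pair (3) is given by
$$e^{-v_1^*}=(1-t)|x|^2+t|x|^4,\qquad e^{-v_2^*}=|x|^4,\qquad L_{v^*}=\partial^3.$$

**Step 1: this pair is nondegenerate.** Let $(\dot\lambda,\dot v)$ be a Jacobi field. On a small disc about any $x_0\in D\setminus\{0\}$, the linearized Dirichlet problem is uniquely solvable. The implicit function theorem gives local solutions $(\lambda^*+s\dot\lambda,v^s)$ of (1) tangent to $\dot v$. Lemma 6(b) represents them by rows $g^s$ that depend smoothly on $s$. In particular $\dot L$ has holomorphic coefficients off $0$, and hence in $D$.

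Since $L_{v^*}=\partial^3$ and $v_1^*$ is radial, the normalization in the proof of Lemma 7 turns $g^s|_{s=0}$ into $g=(c_1x,c_2x^2,c_3)$. Apply the same changes (9), with parameter $\lambda^*+s\dot\lambda$, to every $g^s$. The derivative $\dot g$ then solves $\partial^3\dot g=-\dot Lg$, so it extends holomorphically to $D$.

Write $\dot g_1=g_1\sum_{q\ge-1}a_qx^q$ and $\dot g_2=g_2\sum_{q\ge-2}b_qx^q$. By analytic continuation, $\dot\tau_j:=-e^{-v_j^*}\dot v_j$ is given throughout $D\setminus\{0\}$ by
$$\dot\tau_1=2\operatorname{Re}\sum_q\big((1-t)|x|^2a_q+t|x|^4b_q\big)x^q+\dot\mu_1|c_2|^2|x|^4,$$
$$\dot\tau_2=2|x|^4\operatorname{Re}\sum_q\big((1-q)a_q+(1+q)b_q\big)x^q.$$
The variation of $W$ is constant. By (10), this gives $b_1=0$ and $a_2=2b_2$. We now impose $\dot\tau=0$ on $S^1$, one Fourier mode at a time.

- For $q\ge3$, the system for $(a_q,b_q)$ has determinant $q+1-2t>0$. So $a_q=b_q=0$.
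- For $q=2$, the equations are $-a_2+3b_2-\bar b_{-2}=0$ and $(1-t)a_2+t(b_2+\bar b_{-2})=0$. They give $\bar b_{-2}=b_2$ and then $2b_2=0$.
- For $q=1$, the equation for $\dot\tau_2$ gives $a_{-1}=0$, so this mode of $\dot\tau_2$ vanishes. The coefficient of $e^{i\theta}$ in $\dot\tau_1$ is then $((1-t)a_1+t\bar b_{-1})|x|^3$, which vanishes by the boundary condition.
- For $q=0$, the mode of $\dot\tau_2$ is a multiple of $|x|^4$, hence zero. The mode of $\dot\tau_1$ is $\alpha|x|^2+\beta|x|^4$. The boundary condition gives $\alpha+\beta=0$, and $\rho_1(\dot v)=0$ gives $2\alpha+4\beta=0$.

Thus $\dot v=0$, and the linearized equation gives $\dot\lambda=0$.

**Step 2: the manifold $\mathcal M$.** For small $h$ the domain $\Omega_h$ is convex, so its Robin function $H_h(\xi,\xi)$ has exactly one critical point $\xi_h$ [CF]. Let $z_h$ be the unique solution of (2) in $\Omega_h$. Pull everything back to $D$ by diffeomorphisms that depend smoothly on $h$ and are the identity on $\{|x|\le\frac12\}$. Both $\xi_0=0$ and $z_0$ are nondegenerate, so $\xi_h$ and $z_h$ are $C^1$ functions of $h$. Hence so is
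$$Q(h)=\big(\partial^2z_h-\tfrac12(\partial z_h)^2\big)(\xi_h)-24\pi\,\partial^2H_h(\xi_h,\xi_h)\in\mathbb C.$$
Condition (4) can be satisfied in $\Omega_h$ exactly when $Q(h)=0$.

In the disc, $\partial^2z_0-\frac12(\partial z_0)^2\equiv0$ and $\partial^2H_0(\xi,\xi)=O(|\xi|^2)$. So the motion of $\xi_h$ does not contribute to $DQ(0)$.

The shape derivative $\dot H(\cdot,0)$ is harmonic with boundary values $h/(2\pi)$. Hence $\partial^2\dot H(0,0)=\hat h(2)/\pi$.

The shape derivative $\dot z$ solves the linearization of (2), with boundary values $-h\,\partial_rz_0=4th$. Its $e^{2i\theta}$ mode is
$$\frac{4t\,\hat h(2)}{3-2t}\,\big(3x^2+x^3\partial z_0\big),$$
so $\partial^2\dot z(0)=24t\,\hat h(2)/(3-2t)$. Since $\partial z_0(0)=0$, we obtain
$$DQ(0)h=-\frac{72(1-t)}{3-2t}\,\hat h(2).\tag{13}$$
This map is onto $\mathbb C$. So $\mathcal M=Q^{-1}(0)$ is, near $0$, a submanifold of codimension two with the stated tangent space. By Theorem 2(a), there is no asymmetric blow-up at level $\rho$ when $h\notin\mathcal M$.

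The ellipse with semi-axes $1\pm s$ has $h=s\cos2\theta+O(s^2)$. By (13), it lies off $\mathcal M$ for small $s\ne0$.

**Step 3: the families.** Carry out the construction of Section 4 for the disc, with $3r<\frac12$. After the pull-back, $h$ is an additional $C^1$ parameter in $\mathcal F$. By Step 1 and the implicit function theorem, there is a locally unique zero with $\rho_1=\rho$ for each small $(h,\varepsilon)$. It gives a solution in $\Omega_h$ when $\varepsilon>0$, and a balanced pair when $\varepsilon=0$.

If $h\in\mathcal M$, the pair (3) built from $(\xi_h,z_h)$ is balanced and close to that of the disc. By uniqueness it is the member with $\varepsilon=0$. So the blow-up is asymmetric.

For any small $h$, the singular points at $\varepsilon=0$ are the zeros of $W_{12}$ in $B(0,r)$. By Rouché's theorem there are two, counted with multiplicity. Since $\lambda_1>0$, their types satisfy $\kappa_1<\kappa_2$. A double zero therefore has type $(1,2,0)$, and $m=(1,2)$. A simple zero has type $(0,2,1)$, and $m=(0,1)$. In either case $\rho_2\to8\pi$. If $h\notin\mathcal M$, Step 2 excludes a double zero. This proves (b).

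**Step 4: domains with no symmetry.** Let $h^1=\cos3\theta+\sin4\theta$. By (13), there are smooth functions
$$h_s=sh^1+\operatorname{Re}\big(c(s)e^{2i\theta}\big)\in\mathcal M,\qquad c(s)=o(s).$$
The centroid of $\Omega_{h_s}$ is $o(s)$. The radial function about the centroid is thus $1+sh^1+o(s)$, uniformly in $\theta$.

A nontrivial symmetry group fixes the centroid. It contains either a reflection or a rotation by an angle in $[2\pi/3,4\pi/3]$. If $\Omega_{h_s}$ had such a group along a sequence $s\to0$, then $h^1$ would be invariant under a nontrivial element of $O(2)$.

Modulo $2\pi$, invariance under $\theta\mapsto\theta+\alpha$ requires $3\alpha\equiv4\alpha\equiv0$, so $\alpha\equiv0$. Invariance under $\theta\mapsto\alpha-\theta$ requires $3\alpha\equiv0$ and $4\alpha\equiv\pi$, which is impossible. So $\Omega_{h_s}$ has no symmetry for small $s\ne0$. ∎

## 7. Proofs of Theorem 4 and Corollary 5

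**Step 1: the local problem with symmetric data.** Let $\zeta=e^{2\pi i/k}$, and let $\varphi$ be invariant. With $g=g(\lambda,\varphi)$, the row $(\zeta^{-\kappa_i}g_i(\zeta y))_i$ lies in $\Sigma$ and solves the same equation as $g$. By uniqueness it equals $g$. So $P(\lambda,\varphi)$ is invariant, and $g_i$ contains only powers $y^a$ with $a\equiv\kappa_i\pmod k$.

An exponent $a<\kappa_i$ would equal some $\kappa_l$. The definition of $\Sigma$ excludes $l<i$, and (6) excludes $l>i$. Hence $y^{\kappa_i}$ divides $g_i$.

Suppose now that $\lambda_j=0$ for $j\notin J$. Then $\mu^I\ne0$ implies $\kappa_{i_l}\ge\kappa_l$ for all $l$, so $W_I/y^{m_j}$ is holomorphic. The maximum principle for these quotients shows that, for small data,
$$P(\lambda,\varphi)-v^0\ \text{ is smooth in }D\text{ and bounded by }1.\tag{14}$$

**Step 2: a compact perturbation.** For $j\in J$ put $\lambda_j(w)=\beta_j/\int\mathcal E_j(w)$. Choose $\Lambda$ larger than the supremum of these numbers on $\overline O$.

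Let $(w,\lambda_J)\in\overline O\times[0,\Lambda]^J$ and $v=m\Gamma+w$. Apply (12) at $0$, with $R=4\pi mH(\cdot,0)+w$. For integers $l\ge3$,
$$\|R_j(r\,\cdot)-R_j(0)\|_{H^l(D)}\le Cr\|R_j\|_{H^l(\Omega)}.$$
So the rescaled data are uniformly small if we first take $r$ small and then $\varepsilon$ small. Let $V^\varepsilon$ be the solution from Proposition 8, scaled back to $B_r=B(0,r)$. It has parameters $(\lambda_J,\varepsilon)$ and equals $v$ on $\partial B_r$. By (14), $V^0-m\Gamma$ is smooth and bounded independently of $r$.

Take a radial cutoff $0\le\chi\le1$, equal to $1$ on $B_{r/2}$ and supported in $B_{3r/4}$. Put $\chi_j=1$ for $j\in J$ and $\chi_j=1-\chi$ otherwise. Define
$$\tilde V=\chi V^0+(1-\chi)V^\varepsilon,\qquad E_j=-\Delta(\tilde V_j-m_j\Gamma)-\lambda_j\chi_je^{(A\tilde V)_j}.$$
Then $E_j$ is invariant and supported in $\{r/2\le|x|\le3r/4\}$. We extend it by zero. It depends analytically on $(w,\lambda_J,\varepsilon)$, and it is $O(|\varepsilon|)$ in every $C^l$, uniformly in $(w,\lambda_J)$. Consider the compact fixed point problem
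$$w_j=(-\Delta)^{-1}\big(\lambda_j\chi_j\mathcal E_j(w)+E_j\big)\quad(1\le j\le n),\qquad\lambda_j=\frac{\beta_j-\int E_j}{\int\mathcal E_j(w)}\quad(j\in J).\tag{15}$$

At $\varepsilon=0$, its degree on $O\times(0,\Lambda)^J$ equals $\deg(I-\Theta,O,0)$. To see this, first deform $\lambda_j$ linearly to $\lambda_j(w)$ in the first group of equations. Then deform the right side of the second group to $\Lambda/2$. Neither homotopy has fixed points on the boundary. Hence (15) has a solution for all small $\varepsilon$.

**Step 3: gluing.** For a solution of (15), both $w$ and $\tilde V-m\Gamma$ solve
$$-\Delta w_j=\lambda_j\chi_j\mathcal E_j(w)+E_j\quad\text{in }B_r,$$
with the same $E_j$ and the same boundary values. For $j\in J$, the nonlinear terms are bounded independently of $r$. For $j\notin J$, they are $O(|\varepsilon|)$ once $r$ is fixed. So Lemma 9 applies, and $v=\tilde V$ in $B_r$.

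In particular $v=V^\varepsilon$ on $\{3r/4<|x|<r\}$. The function equal to $V^\varepsilon$ in $B_r$ and to $v$ outside is therefore a solution in $\Omega$ when $\varepsilon$ has positive entries. For $j\in J$, its flux through $\partial\Omega$ is
$$\rho_j=4\pi m_j+\lambda_j\int\mathcal E_j(w)+\int E_j=4\pi m_j+\beta_j.$$

Along any sequence $\varepsilon\to0$, a subsequence of these solutions converges off $0$ to $m\Gamma+w^*$, where $w^*=\Theta(w^*)$. Theorem 1(a) gives the local masses.

If $w^*$ is a nondegenerate fixed point of $\Theta$, the implicit function theorem applies to (15) and gives an analytic family. For $\kappa=(1,2,0)$ and $J=\{1\}$, the proof of (5) then applies unchanged.

**Step 4: the degree when all $\beta_j<4\pi$.** We bound the solutions of $w=s\Theta(w)$, $0<s\le1$. It follows that the degree on a large ball is $1$.

Put $f_j=-\Delta w_j$. The $w_j$ are nonnegative and bounded in $L^1$. For $j\in J$, Jensen's inequality gives $\int\mathcal E_j(w)\ge c>0$, and so $f_j\le Ce^{2w_j}$. Also $-\Delta\log f_j\le2f_j$ away from $0$.

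We use Suzuki's mean value inequality [S]: if $F>0$ satisfies $-\Delta\log F\le F$ on a closed disc $B$ with centre $x$, and $\int_BF<8\pi$, then
$$\log F(x)\le\frac1{|\partial B|}\int_{\partial B}\log F-2\log\Big(1-\frac1{8\pi}\int_BF\Big).$$
Apply it to $F=2f_j$. A vanishing factor $|x|^{2a}$ is handled by replacing it with $(|x|^2+\eta)^a$, which preserves the differential inequality, and letting $\eta\to0$. By Jensen's inequality and integration over the radius,
$$f_j(x)\le C\,d(x)^{-2},\qquad d(x)=\operatorname{dist}(x,\partial\Omega).$$

Comparison with the exterior of a tangent disc gives $G(x,y)\le C+\frac1{2\pi}\log^+\frac{d(x)}{|x-y|}$. At a maximum point $x_0$ of $f_j$, Green's formula then yields
$$w_j(x_0)\le C+Cf_j(x_0)\,d(x_0)^2\le C.$$
So $\max f_j\le Ce^{2w_j(x_0)}\le C$, and elliptic estimates bound $w$ in $Z$. This proves Theorem 4. ∎

**Proof of Corollary 5.** Replace $k$ by $p$ if $p$ is odd, and by $4$ if $p=2$. Take $\kappa=(1,2,0)$, $J=\{1\}$ and $\beta_1=\rho-4\pi$. The degree of $I-\Theta$ on a large ball is then the degree of (2) in the space of invariant functions.

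By Chen and Lin [CL], when $2(\rho-4\pi)\in(8\pi l,8\pi(l+1))$ the solutions of (2) are bounded and the full degree is $\binom{l+\gamma-1}{l}$. For a linear action of $\mathbb Z_p$, the degree of an equivariant compact perturbation of the identity is congruent modulo $p$ to its degree on the fixed subspace (see [IV]). For $k=4$ we apply this twice. So the invariant degree is nonzero, and Theorem 4 applies.

Finally, if $p^a\ge\gamma$ and $p^a\mid l$, Lucas' theorem gives $\binom{l+\gamma-1}{l}\equiv1\pmod p$. ∎
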